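\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,hypertexnames=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BG}{\textnormal{\textsc{BlockGreedy}}}
\newcommand{\BS}{\textnormal{\textsc{BlockScan}}}

\title{A Short Proof for Parallel Submodular\\ $p$-Superseparable Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider maximizing a non-negative, monotone, submodular function $f$ on $n$ elements subject to a cardinality constraint $k$. Cervenjak, Gan and Wirth showed that, if $f$ is $p$-superseparable, an expected $(1-\frac1e-\eps)$-approximation can be found in $O(\frac{1}{\eps^2}\log\frac{pk}{\eps})$ adaptive rounds with $O(n+\frac{pk}{\eps^2}+\frac{1}{\eps^2}\log\frac{pk}{\eps})$ expected queries. We give a short, self-contained proof of this result by means of a simpler algorithm. Its one subroutine reads the elements in random order, in blocks of fixed, geometrically growing sizes, and accepts each element that passes a threshold test at the start of its block. The subroutine is analyzed by counting the positions at which a single element would be wrongly accepted. No filtering loop, prefix search or tail bound is needed. The guarantees also become slightly stronger: the algorithm has no failure event, and every run uses $O(\frac{1}{\eps^2}\log(2pk))$ rounds and $O(n+\frac{pk}{\eps^2})$ queries.
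\end{abstract}

\section{Introduction}
Submodular functions model objectives with diminishing returns, such as coverage and influence in a network. In \emph{submodular maximization under a cardinality constraint} (SMCC), we have oracle access to a non-negative, monotone, submodular function $f$ on a ground set $\N$ of size $n$. The task is to choose at most $k$ elements of largest possible joint value.

\paragraph{The Greedy Algorithm.}
Repeatedly taking an element of largest marginal gain gives a $(1-\frac1e)$-approximation~\cite{NWF78}. Badanidiyuru and Vondr\'ak~\cite{BV14} accelerated this rule by taking any element whose gain exceeds a slowly falling threshold. Kuhnle~\cite{Kuh21} and Li et al.~\cite{LFKK22} showed that one preliminary pass estimates the optimum well enough for $O(\frac1\eps)$ thresholds to suffice. All of these algorithms are sequential.

\paragraph{The Adaptive Complexity Model.}
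The \emph{adaptivity} of an algorithm is its number of rounds of oracle queries, where a query may depend only on answers from earlier rounds. Balkanski and Singer~\cite{BS18} showed that, with polynomially many queries, a constant-factor approximation for SMCC needs $\Omega(\frac{\log n}{\log\log n})$ rounds.

\paragraph{The State-of-the-Art Algorithm.}
Cervenjak, Gan and Wirth~\cite{CGW23} removed the dependence on $n$ for the $p$-superseparable functions of Skowron~\cite{Sko17}. Their main theorem~\cite[Theorem~1]{CGW23} states that, for $0<\eps<1-\frac1e$, their algorithm LS+GS attains the guarantees in the first column of Table~\ref{tab}. Its proof combines three randomized procedures, each with its own analysis (see Section~\ref{sec:overview}).

\paragraph{Our Research Question.}
Much of that proof is spent on deciding how many elements can safely be added at once, and on showing that enough candidates are then discarded. This suggests a question.
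\begin{center}
\emph{Can the same guarantees be proved with batch sizes fixed in advance,\\ and with no check on whether a batch was safe?}
\end{center}

\subsection{Our Contributions}
\paragraph{Parallel Algorithm for $p$-Superseparable SMCC.}
We answer this question positively with the algorithm \BG{} (Theorem~\ref{thm:main}). It meets every guarantee of~\cite[Theorem~1]{CGW23} under the same hypotheses, and its complexity bounds hold on every run. The simplification comes from replacing the algorithm; we do not reanalyze LS+GS itself. The proof invokes no outside result.

\begin{table}[ht]
\caption{Guarantees for $p$-superseparable SMCC.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|}
\hline
 & \textbf{LS+GS}~\cite{CGW23} & \textbf{Theorem~\ref{thm:main}}\\
\hline\hline
Expected ratio & $1-\frac1e-\eps$ & $1-\frac1e-\eps$\\
\hline
Adaptivity & $O(\frac1{\eps^2}\log\frac{pk}{\eps})$ & $O(\frac1{\eps^2}\log(2pk))$\\
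\hline
Queries & $O(n+\frac{pk}{\eps^2}+\frac1{\eps^2}\log\frac{pk}{\eps})$, expected & $O(n+\frac{pk}{\eps^2})$, worst case\\
\hline
Failure probability & $O(\frac{\eps}{pk})$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Parallel Thresholding Procedure for SMCC.}
The only subroutine of \BG{} is \BS{} (Theorem~\ref{thm:scan}), which tests each element exactly once. It works for any non-negative, monotone, submodular function, and it serves both to estimate the optimum and to build the solution.

\subsection{Our Techniques}
\BS{} cuts a random order into blocks, giving length $1+\lfloor\delta b\rfloor$ to the block that follows position $b$. A whole block is tested against the solution held at its start, so some elements are accepted on outdated information. To see that this is rare, fix an element $x$ and the order of all the others, and slide $x$ from the front to the back. It is rightly accepted in the first $t$ positions, for some $t$. It is wrongly accepted only in the rest of the block containing position $t$, which amounts to at most $\delta t$ positions. Since all positions are equally likely, wrong acceptances are at most a $\delta$ fraction of right ones in expectation. This is the only probabilistic idea in the proof.

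The other ingredients are adapted from earlier work. The two-stage plan, the threshold $f(X)/k$, and the ``last $k$ elements'' argument in Lemma~\ref{lem:estimate} come from~\cite{Kuh21,LFKK22}; Chen, Dey and Kuhnle~\cite{CDK21} brought this plan to the parallel setting. The restriction to top-valued elements is due to Skowron~\cite{Sko17}. Lemma~\ref{lem:top} expresses his idea in terms of marginal gains, using the observation behind~\cite[Lemma~2]{CGW23}.

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes notation and outlines the earlier proof. Section~\ref{sec:main} derives the main theorem from the guarantees of \BS{}, which Section~\ref{sec:scan} proves independently. Section~\ref{sec:concl} concludes.

\subsection{Additional Related Work}
\paragraph{Parallel Thresholding.}
The procedures of~\cite{FMZ19,BRS19,CDK21,CGW23} repeatedly filter a pool of candidates and use further queries to choose the size of the next random batch. As in Fahrbach et al.~\cite{FMZ19}, our guarantee on the accepted elements holds in expectation.

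\paragraph{Fixed Sampling Schedules.}
The closest precedent we know for \BS{} is the work of Dhulipala et al.~\cite{DDLM24} on set cover and hypergraph matching. They sample with slowly increasing probabilities and, for set cover, obtain deterministic work and depth with an expected approximation ratio. Prefixes of a random order were used to parallelize greedy independent set by Blelloch et al.~\cite{BFS12}, and Pan et al.~\cite{Pan15} ignore conflicts within a batch in correlation clustering. We are not aware of an earlier use of the position count above in submodular maximization.

\section{Preliminaries}\label{sec:prelim}
Write $f(x)=f(\{x\})$ and $f(x\mid X)=f(X\cup\{x\})-f(X)$. Let $k\ge1$ be an integer, let $\mathcal O$ be an optimal solution, and put $\OPT=f(\mathcal O)$. Throughout, $f\colon2^{\N}\to\mathbb R_{\ge0}$ is monotone and submodular. Equivalently, $f(x\mid X)$ is non-negative and does not increase as $X$ grows. In particular, $f(x\mid X)\le f(x)$. We do not assume $f(\varnothing)=0$. As in~\cite{CDK21,CGW23}, sets of any size may be queried.

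\begin{definition}[Good element; fresh and stale insertions]\label{def:good}
A \emph{threshold rule} $\theta$ is either a non-negative constant or the function $\theta(X)=f(X)/k$. An element $x$ is \emph{good for $X$} if $f(x\mid X)>\theta(X)$. When an algorithm adds $x$ to its current set $X$, we call $(x,X)$ an \emph{insertion}, with \emph{gain} $f(x\mid X)$. The insertion is \emph{fresh} if $x$ is good for $X$, and \emph{stale} otherwise.
\end{definition}

Under either rule, an element that is good for $X$ lies outside $X$ and is good for every subset of $X$.

\subsection{\texorpdfstring{$p$}{p}-Superseparable Functions}
\begin{definition}[$p$-superseparable function~\cite{Sko17}]
For $p\ge1$, the function $f$ is \emph{$p$-superseparable} if every $X\subseteq\N$ satisfies
\begin{equation}\label{eq:sep}
\sum_{x\in\N}\bigl(f(x)-f(x\mid X)\bigr)\le p\,f(X).
\end{equation}
\end{definition}
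An example is a coverage function in which each point belongs to at most $p$ sets. As in~\cite{CGW23}, the value of $p$ is part of the input.

\subsection{An Overview of the State-of-the-Art Algorithm}\label{sec:overview}
This subsection is for comparison only. LS+GS has three components.
\begin{description}
\item[\textnormal{\textsc{LinearSeq}}] estimates $\OPT$ from the top-valued elements. Its analysis is imported from~\cite{CDK21}.
\item[\textnormal{\textsc{GreedySampling}}] lowers a threshold, and finishes with a uniform sample if many elements have high value.
\item[\textnormal{\textsc{ThresholdBlockSeq}}] handles the other thresholds by two nested loops of filtering, sampling and prefix selection. Its analysis passes through five failure events, using Chernoff bounds and two comparison lemmas for dependent trials.
\end{description}
One could instead apply a general algorithm to Skowron's $O(\frac{pk}{\eps})$ top-valued elements. With the algorithm of~\cite{CDK21}, this gives the weaker query bound $O(n+\frac{pk}{\eps^3})$. With~\cite[Theorem~3]{CGW23}, it still rests on the first and third components. Our proof uses none of the three.

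\section{Parallel Algorithm for \texorpdfstring{$p$}{p}-Superseparable SMCC}\label{sec:main}

\subsection{BlockGreedy}
\begin{theorem}\label{thm:main}
Let $f$ be non-negative, monotone, submodular and $p$-superseparable, and let $0<\eps<1$. Then \BG{} (Algorithm~\ref{alg:main}) has the following guarantees:
\begin{itemize}
\item its output $S$ always has $|S|\le k$, and $\E[f(S)]\ge(1-\frac1e-\eps)\OPT$;
\item every run takes $O(\frac1{\eps^2}\log(2pk))$ adaptive rounds;
\item every run makes $O(n+\min\{\frac n\eps,\frac{pk}{\eps^2}\})$ queries.
\end{itemize}
\end{theorem}

\paragraph{Description of BlockGreedy.}
The algorithm keeps only a set $\A$ of top-valued elements. It scans $\A$ once to obtain an estimate $\Gamma$ of $\OPT$, and then once for each of $O(\frac1\eps)$ thresholds. A call $\BS(\A,T_0,\theta,\delta)$ extends $T_0$ by a sequence of insertions, after which no element of $\A$ is good. Theorem~\ref{thm:scan} says that few of these insertions are stale. The cardinality constraint is enforced by truncating at the end.

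\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{BlockGreedy}{$f,\N,p,k,\eps$}
\State $\delta\gets\eps/3$,\quad $m\gets\min\{n,\lceil pk/\delta\rceil\}$,\quad $J\gets\lceil3/\delta\rceil$,\quad $S_0\gets\varnothing$
\State $\A\gets$ the $m$ elements with the largest values $f(x)$, ties broken arbitrarily
\State $\Gamma\gets f(\BS(\A,\varnothing,\theta,\delta))$, where $\theta(X)=f(X)/k$\label{line:estimate}
\For{$j=1,\dots,J$}
\State $S_j\gets\BS(\A,S_{j-1},\tau_j,\delta)$, where $\tau_j=3(1-\delta)^j\,\Gamma/k$\label{line:greedy}
\EndFor
\State \Return the set $S$ of the first $\min\{k,|S_J|\}$ elements of $S_J$, in order of insertion
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of BlockGreedy}
\paragraph{Top-Valued Elements.}
Superseparability is used only in the following lemma.

\begin{lemma}\label{lem:top}
Let $X\subseteq\N$ and $\tau\ge0$. If $f(x\mid X)\le\tau$ for all $x\in\A$, then $\OPT\le(1+\delta)f(X)+k\tau$.
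\end{lemma}
\begin{proof}
Suppose $y\in\N\setminus\A$, so that $m\ge pk/\delta$. The summands in~\eqref{eq:sep} are non-negative, so some $x\in\A$ has $f(x)-f(x\mid X)\le pf(X)/m\le\delta f(X)/k$. Hence
\[
f(y\mid X)\le f(y)\le f(x)\le\tau+\delta f(X)/k.
\]
The same bound on $f(y\mid X)$ holds for $y\in\A$ by hypothesis. Now substitute it into $\OPT\le f(X\cup\mathcal O)\le f(X)+\sum_{y\in\mathcal O}f(y\mid X)$.
\end{proof}

\paragraph{Estimate of the Optimum.}
Let $F$ and $W$ be the total gains of the fresh and the stale insertions, respectively, in Line~\ref{line:estimate}. Thus $F,W\ge0$ and $\Gamma=f(\varnothing)+F+W$.

\begin{lemma}\label{lem:estimate}
Every run satisfies $\frac13\OPT\le\Gamma\le2\,\OPT+W$. Moreover, $\E[W]\le2\delta\,\OPT$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:scan}(b) and Lemma~\ref{lem:top}, with $\tau=\Gamma/k$, give $\OPT\le(2+\delta)\Gamma\le3\Gamma$.

Let $Q$ consist of the last $k$ freshly inserted elements, or all of them if there are fewer, and let $F_Q$ be their total gain. By submodularity, $f(\varnothing)+F_Q\le f(Q)\le\OPT$. If $|Q|<k$, then $F=F_Q$. Otherwise, each of the $k$ elements of $Q$ was inserted into a set of value at least $F-F_Q$, and so, being fresh, gained at least $(F-F_Q)/k$. In both cases $F\le2F_Q$, whence $f(\varnothing)+F\le2\,\OPT$. This is the upper bound on $\Gamma$. Finally, Theorem~\ref{thm:scan}(c) with $h(x,X)=f(x\mid X)$ gives $\E[W]\le\delta\,\E[F]\le2\delta\,\OPT$.
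\end{proof}

\paragraph{Approximation Factor of BlockGreedy.}
The output $S$ is built by those insertions $(x,X)$ in Line~\ref{line:greedy} that have $|X|<k$. Let $L$ be the number of them that are stale. Apply Theorem~\ref{thm:scan}(c) to each call, conditioned on all earlier calls, with $h(x,X)$ the indicator of $|X|<k$. Summing over the calls gives $\E[L]\le\delta\,\E[|S|-L]\le\delta k$. We will show that every run satisfies
\begin{equation}\label{eq:pointwise}
f(S)\ge\Bigl(1-\frac1e-\delta-\frac Lk\Bigr)\OPT-\frac W6 .
\end{equation}
Taking expectations then gives $\E[f(S)]\ge(1-\frac1e-\frac73\delta)\OPT\ge(1-\frac1e-\eps)\OPT$, as required.

Put $\tau_0=3\Gamma/k$. For $0\le j\le J$, we have
\begin{equation}\label{eq:invariant}
\OPT\le(1+\delta)f(X)+k\tau_j\qquad\text{whenever }X\supseteq S_j .
\end{equation}
For $j=0$, this follows from Lemma~\ref{lem:estimate}. For $j\ge1$, Theorem~\ref{thm:scan}(b) gives $f(x\mid X)\le f(x\mid S_j)\le\tau_j$ for all $x\in\A$, so Lemma~\ref{lem:top} applies.

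\smallskip\noindent\emph{Case $|S|<k$.}
Here $S=S_J$. By Lemma~\ref{lem:estimate}, $k\tau_J\le3e^{-3}\Gamma\le\frac16\Gamma\le\frac13\OPT+\frac16W$. Since $f(S)\le\OPT$, inequality~\eqref{eq:invariant} yields $f(S)\ge(\frac23-\delta)\OPT-\frac16W$, which implies~\eqref{eq:pointwise}.

\smallskip\noindent\emph{Case $|S|=k$.}
Let $D(X)=(1-\delta)\OPT-f(X)$. By~\eqref{eq:invariant}, a fresh insertion $(x,X)$ in iteration $j$ has
\[
k\,f(x\mid X)>(1-\delta)k\tau_{j-1}\ge(1-\delta)\bigl(\OPT-(1+\delta)f(X)\bigr)\ge D(X),
\]
and therefore $D(X\cup\{x\})\le(1-\frac1k)D(X)$. A stale insertion does not increase $D$. As $D(\varnothing)\le\OPT$, and $k-L$ of the insertions that build $S$ are fresh,
\[
D(S)\le e^{-1+L/k}\,\OPT\le\Bigl(\frac1e+\frac Lk\Bigr)\OPT .
\]
The last step holds because $u\mapsto e^{-1+u}$ has slope at most $1$ on $[0,1]$. This proves~\eqref{eq:pointwise}.

\paragraph{Adaptive and Query Complexity of BlockGreedy.}
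Finding $\A$ takes one round of $n$ queries, and reading off $\Gamma$ takes one query. All other queries are made in the $J+1=O(\frac1\eps)$ calls to \BS{}. Since $\delta m\le pk+1$, Theorem~\ref{thm:scan}(a) bounds each call by $O(\frac1\eps\log(2pk))$ rounds and $2m=O(\min\{n,\frac{pk}\eps\})$ queries. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Parallel Thresholding Procedure for SMCC}\label{sec:scan}
This section does not use superseparability or any result of Section~\ref{sec:main}.

\begin{theorem}\label{thm:scan}
Let $\A,T_0\subseteq\N$ with $|\A|=m\ge1$, let $\theta$ be a threshold rule, and let $0<\delta<1$. Then \BS{} (Algorithm~\ref{alg:scan}) has the following guarantees:
\begin{itemize}
\item[\textup{(a)}] every run takes $O(\frac1\delta\log(2+\delta m))$ adaptive rounds and at most $2m$ queries;
\item[\textup{(b)}] no element of $\A$ is good for the returned set;
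\item[\textup{(c)}] for every function $h(x,X)\ge0$ that does not increase as $X$ grows,
\[
\E\Biggl[\sum_{(x,X)\textup{ stale}}h(x,X)\Biggr]\le\delta\;\E\Biggl[\sum_{(x,X)\textup{ fresh}}h(x,X)\Biggr],
\]
where the sums range over the insertions made in the run.
\end{itemize}
\end{theorem}

\paragraph{Description of BlockScan.}
The set $T_i$ is the solution after position $i$ of a random order. An element $x_i$ in the block $b<i\le b'$ is tested against $T_b$. If it passes, then it lies outside $T_{i-1}$ and we make the insertion $(x_i,T_{i-1})$. The procedure never checks whether this insertion is fresh. The block boundaries depend only on $m$ and $\delta$, so $T_i$ is determined by $x_1,\dots,x_i$.

\begin{algorithm}[ht]
\caption{}\label{alg:scan}
\begin{algorithmic}[1]
\Procedure{BlockScan}{$\A,T_0,\theta,\delta$}
\State $(x_1,\dots,x_m)\gets$ a uniformly random ordering of $\A$;\quad $b\gets0$
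\While{$b<m$}
\State $b'\gets\min\{m,\;b+1+\lfloor\delta b\rfloor\}$
\State in one round, query $f(T_b)$ and $f(T_b\cup\{x_i\})$ for all $b<i\le b'$
\For{$i=b+1,\dots,b'$}\Comment{no further queries}
\State $T_i\gets T_{i-1}\cup\{x_i\}$ if $x_i$ is good for $T_b$, and $T_i\gets T_{i-1}$ otherwise
\EndFor
\State $b\gets b'$
\EndWhile
\State \Return $T_m$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of BlockScan}
\paragraph{Adaptive and Query Complexity of BlockScan.}
A block of length $\ell$ costs one round and $\ell+1\le2\ell$ queries. Every block but the last has $b'\ge\max\{b+1,(1+\delta)b\}$. Thus $b$ reaches $\min\{m,1/\delta\}$ within $\lceil1/\delta\rceil$ blocks, and reaches $m$ within $\lceil\log_{1+\delta}(1+\delta m)\rceil$ more. This proves~(a).

\paragraph{Remaining Elements.}
Each element of $\A$ either was inserted, and so lies in $T_m$, or was not good for some subset $T_b$ of $T_m$. In neither case is it good for $T_m$. This proves~(b).

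\paragraph{Stale Insertions.}
Fix $x\in\A$ and condition on the relative order of the other elements. The position $i$ of $x$ is then uniform on $\{1,\dots,m\}$. Let $P_0\subseteq\dots\subseteq P_{m-1}$ be the sets $T_0,\dots,T_{m-1}$ of the run in which $x$ comes last. The run with $x$ in position $i$ has the same first $i-1$ elements, so it has $T_j=P_j$ for all $j<i$. As the sets $P_j$ are nested, there is a $t\in\{0,\dots,m\}$, not depending on $i$, such that
\[
x\text{ is good for }P_j\quad\Longleftrightarrow\quad j<t .
\]
Let $b<i\le b'$ be the block containing position $i$. Then $x$ is inserted exactly when $b<t$, and the insertion is $(x,P_{i-1})$. There are two possibilities.
\begin{itemize}
\item If $i\le t$, then $x$ is inserted and the insertion is fresh.
\item If $i>t$ and $x$ is inserted, then the insertion is stale, and $i\le b+1+\delta b\le t+\delta t$.
\end{itemize}
So the first $t$ positions give fresh insertions, and at most $\delta t$ positions, all later, give stale ones. If $t=0$, then $x$ is never inserted and contributes to neither side of~(c). Otherwise, since the numbers $h_i=h(x,P_{i-1})$ are non-negative and non-increasing in $i$,
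\[
\sum_{i\text{ stale}}h_i\;\le\;\delta t\,h_t\;\le\;\delta\sum_{i=1}^{t}h_i\;=\;\delta\sum_{i\text{ fresh}}h_i .
\]
After division by $m$, the two ends are the conditional expected contributions of $x$ to the two sides of~(c). Averaging over the order of the other elements and summing over $x\in\A$ proves~(c), and with it Theorem~\ref{thm:scan}.\qed

\section{Conclusions}\label{sec:concl}
The main guarantee of Cervenjak, Gan and Wirth follows from running the sequential threshold algorithm on the top-valued elements, in random order and with slightly outdated tests. Every non-negative monotone function satisfies~\eqref{eq:sep} with $p=n$, so Theorem~\ref{thm:main} also gives an expected $(1-\frac1e-\eps)$-approximation for general SMCC, with $O(\frac n\eps)$ queries and $O(\frac1{\eps^2}\log(2n))$ rounds on every run. For that general problem, the separate result~\cite[Theorem~3]{CGW23} attains the ratio with high probability, which we do not claim. It would be interesting to obtain such a guarantee from a fixed block schedule without increasing the number of queries.

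\end{document}
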